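\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}

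\title{Integral Hecke operators and the Kodaira--Spencer isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin and Pilloni showed that the normalized Hecke operators at $p$
attached to minuscule coweights act on the integral coherent cohomology of
symplectic and unitary Shimura varieties. We give a shorter proof, which
treats both families at once. It replaces the theory of local models by a
count of differential forms, and it quotes results on integral models only
at hyperspecial level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the two main theorems
of Fakhruddin and Pilloni \cite[Theorems 5.9 and 7.5]{FP}, on the integrality
of Hecke operators at $p$ in coherent cohomology.

The method can already be seen on the modular curve. Let $A_1\to A_2$ be the
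universal isogeny of degree $p$, over the local ring at a generic point of the
special fibre of $X_0(p)$. Choose generators $e_i$ of $\omega_{A_i}$, and let
$\eta_i$ be the differential form which corresponds to $e_i^2$ under the
Kodaira--Spencer isomorphism. If $e_2$ pulls back to $ue_1$, then
$p\eta_2=u^2\eta_1$. Either the isogeny or its dual is \'etale, so we can
arrange that $u=1$ or $u=p$. In the first case $\eta_1=p\eta_2$, which says
that the Jacobian of the first projection, and hence its trace map, is
divisible by $p$. In the second case the pullback of forms of weight $k$ is
divisible by $p^k$. The naive Hecke operator can therefore be divided by
$p^{\min(1,k)}$.

\bigskip

We now pass to higher dimension; the notation is explained in Section
\ref{sec-shimura}. Let $F$ be a totally real field. Let $G$ be either
$\mathrm{Res}_{F/\QQ}\mathrm{GSp}_{2g}$ or a unitary similitude group for a CM
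extension $L/F$, and assume that $G$ is unramified at $p$. Let $X$ be a
toroidal compactification, with boundary $D$, of the integral model of the
Shimura variety at a neat level $K=K^pK_p$ with $K_p$ hyperspecial. Let
$\cV_\kappa$ be the canonical extension of the automorphic vector bundle of
weight $\kappa$.

A dominant coweight $\lambda$ defined over $\QQ_p$ gives a double coset
$K_p\lambda(p)K_p$, and hence an operator $T_\lambda^{naive}$ on the cohomology
of the generic fibre. Let $\rho$ be the half sum of the positive roots and let
$\infty(\kappa)$ be the dominant Weyl conjugate of $-\kappa-\rho$. The
normalizing exponent of \cite[\S\S 5.6, 7.6]{FP} is
\[
 n(\lambda)=\langle\lambda,\infty(\kappa)\rangle-\langle\lambda,\rho\rangle .
\]
Central coweights will be counted as minuscule.

\begin{thm}\label{thm-main}
Let $\cE$ be $\cV_\kappa$ or $\cV_\kappa(-D)$. For every minuscule $\lambda$
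there is an endomorphism $T_\lambda$ of $\RG(X,\cE)$ which becomes
$p^{n(\lambda)}T_\lambda^{naive}$ after inverting $p$. These endomorphisms
satisfy $T_0=1$, and $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$ whenever, at
each prime $\fp\mid p$ of $F$, one of $\lambda,\lambda'$ is central.
\end{thm}

In particular, operators at different primes commute, and a central coweight
gives an invertible operator which commutes with all the others. In the
symplectic case, write $T_\fp$ and $S_\fp$ for the operators attached to
$\mathrm{diag}(t^{-1}1_g,1_g)$ and $t^{-1}1_{2g}$ at $\fp$. We obtain:

\begin{coro}[{\cite[Theorem 5.9]{FP}}]
In the symplectic case the algebra
$\bigotimes_{\fp\mid p}\ZZ[T_\fp,S_\fp,S_\fp^{-1}]$ acts on $\RG(X,\cV_\kappa)$
and $\RG(X,\cV_\kappa(-D))$, compatibly with its action in characteristic zero.
\end{coro}

For $g=1$ this is the whole integral Hecke algebra of a Hilbert modular
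variety. In the unitary case of rank $n$, when the primes $\fp\mid p$ split in
$L$, the standard generators $T_{\fp,j}$ ($0\le j\le n$) of the integral Hecke
algebra come from minuscule coweights, which are central for $j=0,n$. Hence:

\begin{coro}[{\cite[Theorem 7.5 and Corollary 7.7]{FP}}]\label{cor-unitary}
In the split unitary case the operators $T_{\fp,j}$, $T_{\fp,0}^{-1}$ and
$T_{\fp,n}^{-1}$ act on $\RG(X,\cV_\kappa)$ and $\RG(X,\cV_\kappa(-D))$. The
integral Hecke algebra therefore preserves the image of integral cohomology in
rational cohomology.
\end{coro}

\begin{rem}
As in \cite{FP}, we do not assert that $T_{\fp,j}$ and $T_{\fp,j'}$ commute on
the integral complexes when $0<j<j'<n$. The estimates for Satake parameters in
\cite[\S 9]{FP} are an application of Corollary \ref{cor-unitary}; we have
nothing to add to their deduction.
\end{rem}

For modular curves the result can be found in \cite{Con}, and for Hilbert
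modular varieties in a range of weights in \cite{ERX}. The proof in \cite{FP}
works on the integral model at parahoric level and on its toroidal
compactification. It relies on the local model diagram, on the flatness and
reducedness theorems of G\"ortz \cite{Go1,Go2}, and on He's theorem that local
models are Cohen--Macaulay \cite{He}. The components of the special fibre are
listed by means of the Kottwitz--Rapoport stratification, and the Jacobian is
estimated on each of them in the affine flag variety, separately for the two
families of groups.

We keep from \cite{FP} the plan of testing integrality in codimension one, and
the estimate for the map of automorphic bundles. We need none of the
ingredients just listed. Their place is taken by Lemma \ref{lem-count}, a piece
of linear algebra which bounds the dimension of a family of isogenies with
kernel killed by $p$. The case of equality tells us that, at the generic points
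which matter, the isogeny has elementary divisors $1$ and $p$ on the Hodge
bundles. The argument given above for the modular curve then applies to one
root at a time. The inequality, combined with the vanishing of the higher
direct images of cuspidal sheaves on the minimal compactification, lets us
ignore the boundary. It also proves the relations between the operators, for
which \cite{FP} gives no details.

The closest earlier argument is due to Diamond \cite{Dia}. He constructs $T_\fp$
for Hilbert modular varieties, allowing $p$ to ramify, from a Kodaira--Spencer
isomorphism at Iwahori level; this uses the fact that the Iwahori model is a
local complete intersection. Correspondences with supports, and fundamental
classes without a Cohen--Macaulay hypothesis, are used in the same way as here
by Chatzistamatiou and R\"ulling \cite{CR1,CR2}. Dualizing the vanishing theorem
in order to control the boundary is familiar from the higher Koecher principle
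\cite{Lan16}, and bounds in terms of roots like that of Proposition
\ref{prop-estimate} appear in the slope estimates of Boxer and Pilloni
\cite{BP}. Integral Hecke correspondences are also the subject of a lecture of
Rapoport \cite{Rap} and, we understand, of work of Lee and Madapusi on spaces of
$p$-isogenies. We have not been able to compare our proof with these last two
works, and we use nothing from them.

\subsection{Organisation of the paper}
Section \ref{sec-kernels} contains the duality theory that we need. Section
\ref{sec-shimura} fixes notation and states the facts on Shimura varieties
which we quote. The dimension count is made in Section \ref{sec-links}, and
Theorem \ref{thm-main} is proved in Section \ref{sec-proof}.

\section{Correspondences with supports}\label{sec-kernels}

In this section $\cO$ is a discrete valuation ring with fraction field $E$, $X$
is a smooth projective $\cO$-scheme of pure relative dimension $d$, and $\cE$ is
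a vector bundle on $X$. Products and differentials are taken over $\cO$, and
$\omega_X=\Omega^d_X$. Our reference for duality is \cite{RD}.

\subsection{Kernels}
Put $\cK=\cE\boxtimes(\cE^\vee\otimes\omega_X)$. This is a vector bundle on
$X^2$, and $\cK[d]=R\sHom(\pr_2^*\cE,\pr_1^!\cE)$.

\begin{defi}
Let $U\subset X^2$ be open and $Z\subset X^2$ closed. A kernel on $U$ supported
on $Z$ is an element of $\HH^d_{Z\cap U}(U,\cK)$.
\end{defi}

Let $t$ be a kernel on $X^2$ supported on $Z$. If $U_1,U_2\subset X$ are open
and $Z\cap(U_1\times X)\subset U_1\times U_2$, then pullback by $\pr_2$, cup
product with $t$ and the trace of $\pr_1$ give a map
\begin{equation}\label{eq-action}
 \RG(U_2,\cE)\longrightarrow\RG(U_1,\cE).
\end{equation}
In particular $t$ defines an endomorphism of $\RG(X,\cE)$. We will use three
formal properties of kernels.

\subsubsection{The kernel of a correspondence}\label{sss-push}
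Let $i=(p_1,p_2):C\to U$ be proper and let $u:p_2^*\cE\to p_1^!\cE$ be a
morphism. Adjunction gives maps
$\pr_2^*\cE\to Ri_*p_2^*\cE\to\pr_1^!\cE$ on $U$. The middle term is supported
on $i(C)$, so we get a kernel on $U$ supported on $i(C)$. Its formation commutes
with shrinking $U$. When $U$ is $X^2$ or $X_E^2$, it acts on cohomology as the
cohomological correspondence $u$ does.

\subsubsection{Composition}\label{sss-comp}
Let $t,t'$ be kernels on $X^2$ supported on $Z,Z'$. Form
$\pr_{12}^*t\cup\pr_{23}^*t'$ on $X^3$, contract $\cE^\vee\otimes\cE$ in the
middle factor, and apply the trace of $\pr_{13}$. The result is a kernel
$t\circ t'$ supported on
$Z\circ Z'=\pr_{13}(\pr_{12}^{-1}Z\cap\pr_{23}^{-1}Z')$. By flat base change and
the projection formula, it induces the composite of the maps
\eqref{eq-action}.

\subsubsection{Finite supports}\label{sss-finite}
Let $X_0\subset X$ be open, and suppose that $Z\cap(X_0\times X)$ lies in
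$X_0^2$ and is finite over $X_0$. Let $\mathcal I$ be its ideal. By duality for
finite morphisms,
\[
 \HH^d_Z(X_0^2,\cK)=\varinjlim_m\
 \mathrm{Hom}_{X_0}\bigl(\pr_{1*}(\pr_2^*\cE/\mathcal I^m\pr_2^*\cE),\cE\bigr).
\]
The source of such a homomorphism is locally generated over $\cO_{X_0}$ by
pullbacks of sections of $\cE$ on affine opens $U_2$ as in \eqref{eq-action}. So
the restriction of $t$ to $X_0^2$ is determined by its action on local sections
of $\cE|_{X_0}$.

\subsection{The Jacobian}\label{ss-jac}
Let $C$ be a regular, flat, quasi-projective $\cO$-scheme of pure relative
dimension $d$. It is a local complete intersection over $\cO$. Its dualizing
sheaf $\omega_C$ is therefore invertible, and there is a canonical map
$\Omega^d_C\to\omega_C$ which is an isomorphism on the smooth locus. For a
morphism $p_1:C\to X$ we have
\[
 p_1^!\cE=p_1^*\cE\otimes\sHom(p_1^*\omega_X,\omega_C).
\]
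We write $J$ for the composite $p_1^*\omega_X\to\Omega^d_C\to\omega_C$. Where
$p_1$ is \'etale, multiplication by $J$ is the usual identification
$p_1^*\cE=p_1^!\cE$ (see \cite[\S 2]{CR2}).

\subsection{A purity lemma}
Let $\pi:X\to X^*$ be a morphism to a projective $\cO$-scheme. For a closed
subset $Z\subset X^*\times X^*$, ``supported on $Z$'' and $\HH^i_Z$ will refer
to the inverse image of $Z$ in $X^2$. We let $\delta(Z)$ be the larger of the
Krull dimensions of the inverse images of $Z$ in $X\times X^*$ and
$X^*\times X$.

\begin{lem}\label{lem-purity}
Assume that one of $\cE$ and $\cE^\vee\otimes\omega_X$ has no higher direct
images under $\pi$. Then $\HH^i_Z(X^2,\cK)=0$ for $i\le 2d-\delta(Z)$.
\end{lem}

\begin{proof}
We have $\cK=\sHom(\cK',\omega_{X^2})$ with
$\cK'=(\cE^\vee\otimes\omega_X)\boxtimes\cE$. By assumption, one of the maps
$1\times\pi$ and $\pi\times1$, say $q:X^2\to X'$, satisfies
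$Rq_*\cK'=q_*\cK'$. If $h:X'\to\Spec\cO$ is the structure map, duality for $q$
gives
\[
 Rq_*\cK=R\sHom(q_*\cK',h^!\cO[-2d]).
\]
Represent $h^!\cO[-2d]$ by its residual complex \cite[VI]{RD}. The term of
degree $i$ is the sum of the injective hulls of the residue fields of the points
$x\in X'$ with $\dim\overline{\{x\}}=2d+1-i$. Thus $Rq_*\cK$ is represented by a
flasque complex whose term of degree $i$ is a sum of constant sheaves on these
sets $\overline{\{x\}}$. If $i\le2d-\delta(Z)$, no such $x$ lies over $Z$, and
this term has no nonzero section supported over $Z$.
\end{proof}

\section{Shimura varieties}\label{sec-shimura}

Our conventions are those of \cite[\S\S 4, 5, 7]{FP}.

\subsection{Groups and coweights}
In the symplectic case let $B=F$, and let $G$ be the group of similitudes of a
symplectic $F$-vector space $V$. In the unitary case let $B=L$, and let $G$ be
the group of similitudes, with rational multiplier, of a hermitian $L$-vector
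space $V$. We assume that $p$ is unramified in $B$, and that $K_p$ is the
stabilizer of a self-dual $\cO_{B,(p)}$-lattice in $V$.

Let $E$ be a number field containing the Galois closure of $B$. Fix
$\iota:E\to\overline\QQ_p$ and let $\cO\subset E$ be the corresponding valuation
ring. Each $\tau:B\to E$ induces a prime $w\mid p$ of $B$, and we write
$\tau\mid w$. Over $\cO$ the lattice decomposes as $\bigoplus_\tau V_\tau$. Let
$I$ be the set of all $\tau$ in the symplectic case, and a CM type in the
unitary case. Then
\[
 G_\cO=\prod_{\tau\in I}\mathrm{GSp}(V_\tau)\qquad\text{or}\qquad
 G_\cO=\prod_{\tau\in I}\mathrm{GL}(V_\tau)\times\mathbb G_m .
\]
Let $P$ be the stabilizer of the Hodge filtration and $M$ its Levi subgroup.
Weights and coweights are those of the diagonal torus of $M$, and $W$ is the
Weyl group of $G$. The positive roots are
$\Phi^+=\Phi^+_c\sqcup\Phi^+_{nc}$, where $\Phi_c^+$ is a positive system for
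$M$ and $\Phi^+_{nc}$ is the set of weights of $\mathrm{Lie}\,G/\mathrm{Lie}\,P$.

We also fix a maximal torus and a Borel subgroup containing it in $G_{\ZZ_p}$.
By a \emph{minuscule coweight} we mean a dominant cocharacter $\lambda$ of this
torus, defined over $\ZZ_p$, with $|\langle\lambda,\alpha\rangle|\le1$ for all
roots $\alpha$. Using $\iota$, we view it as a dominant coweight of $G_\cO$. Its
weights on $V_\tau$, with their multiplicities, depend only on the prime $w$
induced by $\tau$. They take a single value $m_w$ if $\lambda$ is central at the
prime of $F$ below $w$, and two values $m_w$, $m_w+1$ otherwise.

\subsection{Integral models and automorphic sheaves}
Let $Y$ be the smooth model over $\cO$ of the Shimura variety of level $K$, and
let $d$ be its relative dimension. The complexes in Theorem \ref{thm-main} do
not depend on the cone decomposition, so we take $X$ smooth and projective.

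By construction $X=\wt X/\Delta$. Here $\wt X$ is a disjoint union of toroidal
compactifications of PEL moduli spaces with good reduction, and $\Delta$ acts
freely, with finite stabilizers of connected components. In the unitary case
$\Delta$ is trivial. In the symplectic case it acts by rescaling the
polarization, and leaves the abelian variety unchanged
(\cite[\S\S 5.3, 5.4]{FP}, following \cite[\S 3]{BCGP}). We write $\wt Y$ for
the interior of $\wt X$ and $A$ for the semi-abelian scheme over $\wt X$.
Homomorphisms of semi-abelian schemes will always be $\cO_B$-linear and taken
with coefficients in $\ZZ_{(p)}$.

Over $\wt Y$, let $\cH=\bigoplus\cH_\tau$ be the first de Rham homology of $A$,
with its Gauss--Manin connection $\nabla$. Let $\cF\subset\cH$ be the Hodge
subbundle and $\cG\subset\cH^\vee$ its annihilator. A \emph{frame} is a graded
$\cO_B$-linear similitude from $\bigoplus\mathrm{gr}\,V_\tau$ to
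$\cF\oplus\cH/\cF$, with multiplier as in the definition of $G$. Frames form an
$M$-torsor. Let $\kappa$ be an $M$-dominant weight, whose central character is a
power of the norm in the symplectic case. The pullback of $\cV_\kappa$ to
$\wt Y$ is associated with this torsor and with an $M$-stable lattice
$V_\kappa$ in the irreducible representation of highest weight $\kappa$.

In the unitary case put $\cF_\tau\cdot\cG_\tau=\cF_\tau\otimes\cG_\tau$. In the
symplectic case the polarization identifies $\cG_\tau$ with $\cF_\tau$, and we
put $\cF_\tau\cdot\cG_\tau=\mathrm{Sym}^2\cF_\tau$. The bilinear pairing
$[x,y]=y(\nabla x)$ induces the Kodaira--Spencer isomorphism
\begin{equation}\label{eq-KS}
 \bigoplus_{\tau\in I}\cF_\tau\cdot\cG_\tau\xrightarrow{\ \sim\ }\Omega^1_{\wt Y},
\end{equation}
which identifies the canonical extension of the left side with
$\Omega^1_{\wt X}(\log D)$ \cite[Proposition 2.3.5.2, Theorem 6.4.1.1]{Lan13}.

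\subsection{The minimal compactification}\label{ss-min}
We quote two facts about the map $\wt\pi:\wt X\to\wt X^*$ to the minimal
compactification.
\begin{enumerate}
\item \cite[Theorem 7.2.4.1]{Lan13}. The scheme $\wt X^*$ is stratified by
smooth PEL moduli spaces $S$ of the same kind, the open stratum being $\wt Y$.
The map $\wt\pi$ sends a point $x$ to a point classifying the abelian part of
$A_x$. Each stratum of $\wt X$ is smooth over a stratum of $\wt X^*$.
\item \cite[Theorem 8.6]{Lan17}. Subcanonical extensions of automorphic vector
bundles have no higher direct images under $\wt\pi$.
\end{enumerate}
In particular \eqref{eq-KS} holds on each $S$. The ranks of $\cF_\tau$ and
$\cG_\tau$ on $S$ are their ranks on $\wt Y$ minus the $\cO_B$-rank of the toric
part, so they are determined by the dimension of the abelian part. If $d_S$ is
the relative dimension of a boundary stratum $S$, then (1) shows that the fibres
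of $\wt\pi$ over $S$ have dimension at most $d-1-d_S$.

Put $X^*=\wt X^*/\Delta$ and let $\pi:X\to X^*$ be the induced map. A geometric
point of $X^*$ determines an abelian variety with $\cO_B$-action, up to
prime-to-$p$ isogeny.

\begin{lem}\label{lem-vanishing}
The hypothesis of Lemma \ref{lem-purity} holds for $\cE=\cV_\kappa$ and for
$\cE=\cV_\kappa(-D)$.
\end{lem}

\begin{proof}
By the logarithmic form of \eqref{eq-KS}, one of $\cE$ and
$\cE^\vee\otimes\omega_X$ becomes a subcanonical extension on $\wt X$. Call it
$\cE'$. Let $U$ be a connected affine open of $X^*$. Let $U'$ be its inverse
image in a component of $\wt X$ above it, and let $\Gamma\subset\Delta$ be the
stabilizer of this component. By (2) and the freeness of the action,
\[
 \HH^i(U'/\Gamma',\cE')=\HH^i(\Gamma',\HH^0(U',\cE'))
\]
for every subgroup $\Gamma'\subset\Gamma$. The left side vanishes for large $i$.
A module over a finite group whose cohomology vanishes in large degrees on every
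subgroup is cohomologically trivial \cite[IX, Theorem 8]{Ser}. Hence
$\HH^i(\pi^{-1}U,\cE')=0$ for all $i>0$.
\end{proof}

\subsection{Hecke correspondences in characteristic zero}\label{ss-hecke}
Let $\lambda$ be a minuscule coweight, and let $C_\lambda$ be the Shimura
variety over $E$ of level $K\cap\lambda(p)K\lambda(p)^{-1}$. It has two finite
\'etale maps $p_1,p_2$ to $Y_E$, and an isomorphism
$\phi:p_2^*\cV_\kappa\to p_1^*\cV_\kappa$, which is described as follows. Take a
geometric point of $C_\lambda$ and lift its two images to $\wt Y$. The
resulting abelian varieties are related by a quasi-isogeny
\[
 \psi:A_2\longrightarrow A_1 .
\]
It respects the polarizations up to $F^\times$ (up to $\QQ^\times$ in the
unitary case), its matrix on $p$-adic Tate modules lies in $K_p\lambda(p)K_p$,
and $\phi$ is induced by its action on frames.

The map $\phi:p_2^*\cE\to p_1^*\cE=p_1^!\cE$ extends to a cohomological
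correspondence on a toroidal compactification of $C_\lambda$ mapping to $X_E^2$.
This is the definition of $T_\lambda^{naive}$ (\cite[\S 2]{Har},
\cite[\S 4.5]{FP}). By \ref{sss-push}, it is given by a kernel
$t_\lambda^{naive}$ on $X_E^2$. This kernel is supported on the closure
$Z_\lambda$ of the image of $C_\lambda$ in $X^*\times X^*$.

\section{Isogenies and differential forms}\label{sec-links}

\subsection{Linked pairs}

\begin{defi}
Let $a\in\cO_{F,(p)}$ be nonzero. An $a$-link between $A_1$ and $A_2$ is a pair
of homomorphisms $f_1:A_1\to A_2$ and $f_2:A_2\to A_1$ with $f_2f_1=a$ and
$f_1f_2=a$. A closed subset of $X^*\times X^*$ is $a$-linked if, at each of its
geometric points, the two abelian varieties admit an $a$-link.
\end{defi}

If $Z$ is $a$-linked and $Z'$ is $a'$-linked, then $Z\circ Z'$ is $aa'$-linked.
If $a$ divides $p$, then an $a$-linked set is $p$-linked.

Over a field of characteristic $p$, a $p$-link gives a periodic complex
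\[
 \cH_\bullet:\qquad\cdots\longrightarrow\cH_1\xrightarrow{f_1}\cH_2
 \xrightarrow{f_2}\cH_1\longrightarrow\cdots
\]
with a subcomplex $\cF_\bullet$. The complex $\cH_\bullet$ is always exact.
Indeed, over an algebraic closure $\cH_i$ is the reduction modulo $p$ of the
Dieudonn\'e module of $A_i$, and in Dieudonn\'e modules $f_1x=py$ implies
$x=f_2y$. The same holds with the indices exchanged.

\subsection{The dimension count}

\begin{lem}\label{lem-count}
Let $S_1,S_2$ be strata of $\wt X^*$, and let $z\in S_1\times S_2$ be a point
with residue field $k(z)$. Let $(f_1,f_2)$ be a $p$-link between the two abelian
varieties over an algebraically closed extension of $k(z)$.
\begin{enumerate}
\item The transcendence degree of $k(z)$ over its prime field is at most
$d_{S_1}=d_{S_2}$.
\item If equality holds and $k(z)$ has characteristic $p$, then $\cF_\bullet$
and $\cH_\bullet/\cF_\bullet$ are exact.
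\end{enumerate}
\end{lem}

\begin{proof}
Homomorphisms of abelian varieties are defined over the separable closure
$\Bbbk$ of $k(z)$, so we work over $\Bbbk$. The transcendence degree in question
is the dimension of $\Omega=\Omega^1_{\Bbbk/\ZZ}$. This space is spanned by the
forms coming from $S_1$ and $S_2$. By \eqref{eq-KS},
\[
 \Omega=\sum_{\tau\in I}\Omega_\tau,\qquad
 \Omega_\tau=[\cF_{1,\tau},\cG_{1,\tau}]+[\cF_{2,\tau},\cG_{2,\tau}].
\]
Since $\dim A_1=\dim A_2$, the dimensions of $\cF_{i,\tau}$ and $\cG_{i,\tau}$
do not depend on $i$. Put $d_\tau=\dim\cF_{i,\tau}\cdot\cG_{i,\tau}$, so that
$d_{S_i}=\sum d_\tau$. We will show that $\dim\Omega_\tau\le d_\tau$. We fix
$\tau$ and omit it from the notation for $\cH,\cF,\cG$.

The maps $f_i$ commute with $\nabla$, and this has two consequences. First,
$[f_1x,y]=[x,f_1^\vee y]$ and $[x,f_2^\vee y]=[f_2x,y]$. Therefore
$\Omega_\tau/[\cF_1,\cG_1]$ is a quotient of
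\[
 Q=\cF_2\cdot\cG_2\big/\bigl(f_1\cF_1\cdot\cG_2+\cF_2\cdot f_2^\vee\cG_1\bigr).
\]
Second, put $N_i=\ker(f_i|\cF_i)$ and $N_i'=\ker(f_{3-i}^\vee|\cG_i)$. If
$x\in N_i$, then
\[
 \nabla x\in\ker(f_i|\cH_i)\otimes\Omega\subset f_{3-i}\cH_{3-i}\otimes\Omega .
\]
The inclusion is the exactness of $\cH_\bullet$ in characteristic $p$, and is
trivial in characteristic zero. Therefore $[N_i,N_i']=0$. Writing $Q'$ for the
image of $N_2\cdot N_2'$ in $Q$, we obtain
\begin{equation}\label{eq-count}
 \dim\Omega_\tau\le\bigl(d_\tau-\dim N_1\cdot N_1'\bigr)+\bigl(\dim Q-\dim Q'\bigr).
\end{equation}

Let $r=\dim N_1=\dim\cF_2/f_1\cF_1$ and
$s=\dim N_1'=\dim\cG_2/f_2^\vee\cG_1$. In the unitary case
$\dim Q=rs=\dim N_1\cdot N_1'$. In the symplectic case $Q$ is the symmetric
square of $\cF_2/(f_1\cF_1+f_2^\vee\cG_1)$. With $m=\min(r,s)$ and
$u=\dim N_1\cap N_1'\le m$, we have
\begin{equation}\label{eq-sym}
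 \dim Q\le\binom{m+1}{2}=m^2-\binom m2\le rs-\binom u2=\dim N_1\cdot N_1'.
\end{equation}
In both cases $\dim\Omega_\tau\le d_\tau-\dim Q'$, which proves (1).

In the situation of (2), for every $\tau\in I$ we must have $Q'=0$, and equality
throughout \eqref{eq-sym} in the symplectic case. We claim that
\begin{equation}\label{eq-alt}
 N_2\subset f_1\cF_1\qquad\text{or}\qquad N_2'\subset f_2^\vee\cG_1 .
\end{equation}
This is clear if $rs=0$, so assume $rs>0$. In the unitary case $Q$ is the tensor
product of $\cF_2/f_1\cF_1$ and $\cG_2/f_2^\vee\cG_1$. In the symplectic case,
equality in \eqref{eq-sym} forces $r=s$ and $f_1\cF_1=f_2^\vee\cG_1$, so the two
quotients coincide and $Q$ is their symmetric square. In either case the product
of nonzero vectors of the two quotients is nonzero in $Q$. Thus $Q'=0$ implies
\eqref{eq-alt}.

Now \eqref{eq-alt} says that either $\cF_\bullet$ or the dual of
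$\cH_\bullet/\cF_\bullet$ is exact at one of its two terms. The two terms have
the same dimension, so that complex is exact. As $\cH_\bullet$ is exact, both
$\cF_\bullet$ and $\cH_\bullet/\cF_\bullet$ are exact. This treats the
components $\tau\in I$. In the unitary case, the same argument with the
conjugate CM type treats the others.
\end{proof}

\subsection{Extending kernels}
From now on $\cE$ is $\cV_\kappa$ or $\cV_\kappa(-D)$.

\begin{prop}\label{prop-extend}
Let $Z\subset X^*\times X^*$ be closed and $p$-linked. All kernels in the
following statements are supported on $Z$.
\begin{enumerate}
\item A kernel on $X^2$ is determined by its restriction to $Y_E^2$.
\item Let $U\subset Y^2$ be the complement of a closed subset of the special
fibre of dimension less than $d$. A kernel on $X_E^2$ extends to $X^2$ as soon
as its restriction to $Y_E^2$ extends to $U$.
\end{enumerate}
\end{prop}

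\begin{proof}
By Lemma \ref{lem-count}(1), both fibres of $Z\cap Y^2$ over $\Spec\cO$ have
dimension at most $d$. A point of $Z\setminus Y^2$ has both coordinates in the
boundary, since linked abelian varieties have the same dimension. The part of
$Z$ lying over the image of a boundary stratum $S$, in either factor, has fibres
of dimension at most $d_S$, again by the lemma. The fibres of $\pi$ there have
dimension at most $d-1-d_S$. So the inverse images of $Z\setminus Y^2$ in
$X\times X^*$ and $X^*\times X$ have fibres of dimension at most $d-1$ over
$\Spec\cO$.

It follows that $Z'=Z\setminus Y_E^2$ satisfies $\delta(Z')\le d$. By Lemmas
\ref{lem-purity} and \ref{lem-vanishing}, $\HH^d_{Z'}(X^2,\cK)=0$. This gives
(1).

Let $Z''$ be the complement of $U$ in the special fibre of $Z$. Then
$\delta(Z'')\le d-1$, so the last term of the exact sequence
\[
 \HH^d_Z(X^2,\cK)\longrightarrow\HH^d_Z(X_E^2\cup U,\cK)
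 \longrightarrow\HH^{d+1}_{Z''}(X^2,\cK)
\]
vanishes. By Mayer--Vietoris, kernels on $X_E^2$ and on $U$ which agree on
$X_E^2\cap U=Y_E^2$ come from the middle term. This gives (2).
\end{proof}

\section{The normalized Hecke operators}\label{sec-proof}

Fix a minuscule coweight $\lambda$. Choose $a\in\cO_{F,(p)}$ with valuation $0$
at the primes above $p$ where $\lambda$ is central, and valuation $1$ at the
other primes above $p$. Choose $b\in B^\times$ with valuation $-m_w$ at each
$w\mid p$. With $\psi$ as in \ref{ss-hecke}, the quasi-isogenies $b\psi$ and
$a(b\psi)^{-1}$ are integral on $p$-adic Tate modules, so they form an $a$-link.

\subsection{The support}

\begin{lem}\label{lem-support}
The set $Z_\lambda$ is $a$-linked.
\end{lem}

\begin{proof}
Let $z\in Z_\lambda$. Since $\pi$ is proper, there are a discrete valuation ring
$R$ and a map $\Spec R\to\wt X^2$ whose closed point lies over $z$ and whose
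generic point lies over a point of $C_\lambda$. After extending $R$, we have an
$a$-link over its fraction field. Homomorphisms of semi-abelian schemes over a
normal noetherian base extend uniquely from a dense open subset
\cite[I, Proposition 2.7]{FC}. The link therefore extends over $R$, and induces
an $a$-link between the abelian parts of the special fibres.
\end{proof}

\subsection{The generic points of the special fibre}
Let $C$ be the normalization of $Y^2$ in $C_\lambda$. It is finite over $Y^2$,
and flat over $\cO$ with generic fibre $C_\lambda$. Let $\xi$ be a generic point
of its special fibre, and let $R$ be the strict henselization of the discrete
valuation ring $\cO_{C,\xi}$.

The two maps $\Spec R\to Y$ lift to $\wt Y$ and give abelian schemes $A_1,A_2$
over $R$. The Galois group of $R[1/p]$ acts trivially on their prime-to-$p$ Tate
modules. Hence $\psi$ is defined over $R[1/p]$, and $f_2=b\psi$ and
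$f_1=pf_2^{-1}$ form a $p$-link over $R$.

\begin{lem}\label{lem-position}
There are frames for $A_1$ and $A_2$ over $R$ in which $\psi$ is given by
$\nu(p)$, where $\nu\in W\lambda$ and $\langle\nu,\alpha\rangle\le0$ for all
$\alpha\in\Phi_c^+$.
\end{lem}

\begin{proof}
As $C\to Y^2$ is finite, the image of $\xi$ has transcendence degree $d$. By
Lemma \ref{lem-count}(2), the complexes $\cF_\bullet$, $\cH_\bullet$ and
$\cH_\bullet/\cF_\bullet$ are exact over the residue field of $R$. On the
$\tau$-component of any one of them, choose bases over $R$ in which
$f_2=\mathrm{diag}(c_l)$. Then $f_1=\mathrm{diag}(p/c_l)$, and exactness says
that for each $l$ either $c_l$ or $p/c_l$ is a unit. So all the elementary
divisors of $f_2$ are $1$ or $p$. Let $j_\tau$ be the number of those equal to
$p$ on $\cH_\tau$. Comparing determinants, we see that $j_\tau$ is also their
number on $\cF_\tau\oplus\cH_\tau/\cF_\tau$.

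The integer $j_\tau$ is the length of the cokernel of $f_2$ on the
$\tau$-components of the Dieudonn\'e modules of the geometric special fibres.
Frobenius commutes with $f_2$ and permutes the components $\tau\mid w$
cyclically. On each component its cokernel has the same length for $A_1$ and
$A_2$, because the signatures are the same. So $j_\tau$ depends only on $w$. The
degree of $f_2$ on $w$-divisible groups is $p^{\sum_{\tau\mid w}j_\tau}$, and it
can be read off from the Tate modules of the generic fibres. We conclude that
$j_\tau$ is the multiplicity of $m_w+1$ as a weight of $\lambda$ on $V_\tau$.
In other words, for every $\tau$, the elementary divisors of $\psi$ on
$\cF_\tau\oplus\cH_\tau/\cF_\tau$ are those of $\lambda(p)$ on $V_\tau$.

Let $\varpi$ be a uniformizer of $R$, and write $(p)=(\varpi^e)$. By the Cartan
decomposition for $M$, there are frames in which $\psi=\nu'(\varpi)$, with
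$\nu'$ antidominant for $M$. We have just seen that $\nu'$ and $e\lambda$ have
the same weights on every $V_\tau$. They are therefore conjugate under $W$.
Write $\nu'=e\nu$, and modify one frame by $\nu(p/\varpi^e)\in M(R)$.
\end{proof}

The regular locus $C^{reg}$ of $C$ contains $C_\lambda$ and all the points $\xi$.
By \ref{ss-jac}, the naive correspondence on $C_\lambda$ is the rational section
$\phi\otimes J$ of the vector bundle $\sHom(p_2^*\cV_\kappa,p_1^!\cV_\kappa)$ on
$C^{reg}$.

\begin{prop}\label{prop-estimate}
The section $p^{n(\lambda)}\phi\otimes J$ is regular on $C^{reg}$.
\end{prop}

\begin{proof}
It suffices to check this over the ring $R$ attached to each $\xi$. We use the
frames of Lemma \ref{lem-position}.

The map $\phi$ is the action of $\nu(p)$ on $V_\kappa\otimes R[1/p]$. The lattice
$V_\kappa$ is the sum of its weight spaces, and each weight is obtained from
$\kappa$ by subtracting roots in $\Phi_c^+$. Since $\nu$ is antidominant for
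$M$, the map $\phi$ is divisible by $p^{\langle\nu,\kappa\rangle}$.

By \eqref{eq-KS}, the frame for $A_i$ gives a basis
$(\eta_{i,\alpha})_{\alpha\in\Phi^+_{nc}}$ of $p_i^*\Omega^1_Y$ over $R$. Here
$\eta_{i,\alpha}=[x,y]$, where $x\in\cF_i$ and $y\in\cG_i$ are basis vectors
whose weights add up to $-\alpha$. Since $\psi$ commutes with $\nabla$, we have
$[x,y]=[\psi x,(\psi^\vee)^{-1}y]$ for $x\in\cF_2$ and $y\in\cG_2$. Thus
\[
 \eta_{1,\alpha}=p^{\langle\nu,\alpha\rangle}\eta_{2,\alpha}
 \qquad\text{in }\Omega^1_C\otimes R[1/p].
\]
All the forms $\eta_{i,\alpha}$ come from $\Omega^1_C\otimes R$. In the product
$\bigwedge_\alpha\eta_{1,\alpha}$, make this substitution for those $\alpha$
with $\langle\nu,\alpha\rangle>0$. As $\omega_C$ is torsion free, we find that
$J$ is divisible by $p$ to the power
\[
 \sum_{\alpha\in\Phi^+_{nc}}\max(0,\langle\nu,\alpha\rangle)
 =\sum_{\alpha\in\Phi^+}\frac{\langle\nu,\alpha\rangle+|\langle\nu,\alpha\rangle|}{2}
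 =\langle\nu,\rho\rangle+\langle\lambda,\rho\rangle .
\]
The first equality holds because the roots in $\Phi_c^+$ contribute $0$. The
second holds because $\sum_{\alpha\in\Phi^+}|\langle\nu,\alpha\rangle|$ depends
only on the $W$-orbit of $\nu$.

Altogether, $p^{n(\lambda)}\phi\otimes J$ is divisible by $p$ to the power
\[
 n(\lambda)+\langle\nu,\kappa+\rho\rangle+\langle\lambda,\rho\rangle
 =\langle\lambda,\infty(\kappa)\rangle-\langle\nu,-\kappa-\rho\rangle .
\]
This is nonnegative, since the pairing between two $W$-orbits is largest on
their dominant members.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
As $C$ is normal with smooth generic fibre, $C\setminus C^{reg}$ is a closed
subset of the special fibre of dimension less than $d$. Let $U$ be the
complement of its image in $Y^2$. By Proposition \ref{prop-estimate} and
\ref{sss-push}, the restriction of $p^{n(\lambda)}t_\lambda^{naive}$ to $Y_E^2$
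extends to a kernel on $U$ supported on $Z_\lambda$. By Lemma \ref{lem-support}
and Proposition \ref{prop-extend}(2), $p^{n(\lambda)}t_\lambda^{naive}$ extends
to a kernel $t_\lambda$ on $X^2$ supported on $Z_\lambda$. We define $T_\lambda$
to be the endomorphism of $\RG(X,\cE)$ given by $t_\lambda$.

It remains to prove the relations. The kernel $t_0$ agrees on $Y_E^2$ with the
kernel of the identity correspondence, so $T_0=1$ by Proposition
\ref{prop-extend}(1). Now let $\lambda,\lambda'$ be as in the theorem, with
associated elements $a,a'$. The hypothesis says that $aa'$ divides $p$. Hence
$t_\lambda\circ t_{\lambda'}$ and $t_{\lambda+\lambda'}$ are both supported on
the $p$-linked set $(Z_\lambda\circ Z_{\lambda'})\cup Z_{\lambda+\lambda'}$. By
Proposition \ref{prop-extend}(1), it is enough to compare them on $Y_E^2$.

There the supports are finite over $Y_E$. By \ref{sss-comp} and
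\ref{sss-finite}, and because $n(\lambda)$ is linear in $\lambda$, we only need
the identity
$T_\lambda^{naive}T_{\lambda'}^{naive}=T_{\lambda+\lambda'}^{naive}$ on local
sections over $Y_E$. Write
\[
 K_p\lambda(p)K_p=\coprod_\gamma\gamma\lambda(p)K_p,\qquad
 K_p\lambda'(p)K_p=\coprod_{\gamma'}\gamma'\lambda'(p)K_p .
\]
We may take $\gamma$ (resp.\ $\gamma'$) in the product of the factors of
$G^{der}(\ZZ_p)$ at the primes where $\lambda$ (resp.\ $\lambda'$) is not
central. These two sets of primes are disjoint. So $\gamma'$ commutes with
$\lambda(p)$, and the elements
$\gamma\lambda(p)\gamma'\lambda'(p)=\gamma\gamma'(\lambda+\lambda')(p)$ form a
set of representatives for $K_p(\lambda+\lambda')(p)K_p/K_p$. This is the
required identity. \qed

\begin{rem}
The exponent can be written as
$n(\lambda)=-\min_\nu\bigl(\langle\nu,\kappa\rangle+\langle\nu+\lambda,\rho\rangle\bigr)$,
where $\nu$ runs over the $M$-antidominant elements of $W\lambda$. In the
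symplectic case, for $\kappa=((k_{1,\tau},\dots,k_{g,\tau})_\tau;k)$, the
exponent of $T_\fp$ is thus
\[
 \sum_{\tau\mid\fp}\ \max_{0\le j\le g}
 \Bigl\{\tfrac12\Bigl(k+\sum_{l\le j}k_{l,\tau}-\sum_{l>j}k_{l,\tau}\Bigr)
 -\tfrac{j(j+1)}2\Bigr\}.
\]
This is the formula of \cite[Lemma 5.7]{FP}. The value $j=0$ is missing from
the statement of that lemma, but it is included in its proof and in the formula
given there for Hilbert modular varieties.
\end{rem}

\end{document}
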